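\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{quest}{Question}

\title{The Prym--Petri Locus and Curves on Nikulin Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\PP_g\subseteq\RR_g$ be the locus of \'etale double covers of genus $g$ curves which violate Welters' Prym--Petri theorem. We study whether $\PP_g$ has pure codimension one. We prove this for each Prym--Brill--Noether problem of expected dimension at least $-1$, and, in every genus $g\geq4$, for the part of $\PP_g$ attached to the Prym theta divisor. The whole of $\PP_g$ is a divisor unless $g$ lies in an explicit set $\{9,19,20,34,35,\dots\}$ of density zero. Using K3 surfaces with a symplectic involution, we show that purity does fail for $g=9$: the locus $\PP_9$ has a component of codimension two.
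\end{abstract}

\section{Introduction}

This article concerns the double covers whose Brill--Noether theory is less regular than that of the general one. We work over $\mathbb{C}$ and assume $g\geq4$. A point $[C,\eta]$ of the Prym moduli space $\RR_g$ corresponds to a connected \'etale double cover $\pi:\Ct\to C$ of a smooth curve of genus $g$, with covering involution $\iota$. By Mumford \cite{Mum1}, \cite{Mum2}, the variety
$$P:=\{L\in\Pic^{2g-2}(\Ct)\ |\ \Nm(L)\simeq\omega_C\}$$
has two components $P^+$ and $P^-$, on which $h^0(L)$ is respectively even and odd. Both are translates of the Prym variety. For $L\in P$ we have $L\otimes\iota^*L\simeq\omega_{\Ct}$, and hence the \emph{Prym--Petri map}
$$\mu_L:\textstyle\bigwedge^2H^0(L)\to H^0(\omega_{\Ct})^-=H^0(C,\omega_C\otimes\eta),\qquad s\wedge t\mapsto s\cdot\iota^*t-t\cdot\iota^*s .$$
If $h^0(L)=k$, then $\mu_L$ is injective precisely when the Prym--Brill--Noether scheme
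$$V^{k-1}(C,\eta)=\{M\in P\ |\ h^0(M)\geq k,\ h^0(M)\equiv k \bmod 2\}$$
is smooth at $L$ of the expected dimension $g-1-\binom k2$. Welters \cite{Wel} proved that, for general $[C,\eta]$, the map $\mu_L$ is injective for all $L\in P$. We call the set $\PP_g\subseteq\RR_g$ where this fails the \emph{Prym--Petri locus}.

\begin{quest}
Is every irreducible component of $\PP_g$ a divisor in $\RR_g$?
\end{quest}

The corresponding question for the Gieseker--Petri theorem on $\mathcal{M}_g$ has been studied by Farkas \cite{Far1}, \cite{Far2}, Bruno--Sernesi \cite{BS} and Lelli-Chiesa \cite{LC}. The earlier results on $\RR_g$ that we know of concern particular divisors. For $g=6$, the locus where $V^3\neq\emptyset$ is the ramification divisor of the Prym map, \cite{FGSV}. Bud \cite{Bud} studies the divisor where $V^{k-1}\neq\emptyset$ in every genus $g=\binom k2$. The difficulty in general is that a cover in $\PP_g$ may carry a large family of line bundles with non-injective $\mu_L$. Counting equations then gives no information on the dimension of the locus of such covers.

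\subsection{Prym--Petri loci with a fixed number of sections}
We call a nonzero $\tau\in\ker\mu_L$ a \emph{relation}. Its \emph{support} is the smallest subspace $V\subseteq H^0(L)$ with $\tau\in\bigwedge^2V$, and its \emph{rank} is the even number $\dim V$. For $k\geq2$ set
$$\PP^k_g:=\{[C,\eta]\in\RR_g\ |\ \text{some $L\in V^{k-1}(C,\eta)$ has a relation of rank at most $k$}\}.$$
Thus $\PP_g=\bigcup_k\PP_g^k$. If $\binom k2\geq g$, then $\PP^k_g$ is just the locus where $V^{k-1}(C,\eta)\neq\emptyset$.

\begin{thm}\label{thmA}
The set $\PP^k_g$ is closed. If $\binom k2\leq g$, it is nonempty and has pure codimension one in $\RR_g$. If $\binom k2>g$, each of its components has codimension at most $\binom k2-g+1$.
\end{thm}

Steffen \cite{Ste} used the ampleness of dual Picard bundles to bound the codimension of Brill--Noether loci in $\mathcal{M}_g$. We apply the same principle to first jets. Mumford describes $V^{k-1}$ through a section of a bundle of orthogonal Grassmannians, and a relation is a failure of transversality of this section. Since $P$ has trivial tangent bundle, the first jet of the section still has ample normal bundle. The positivity theorem of Fulton and Lazarsfeld \cite{FL} then controls intersections of any excess dimension.

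\subsection{The full Prym--Petri locus}
Theorem \ref{thmA} leaves the covers which carry a line bundle with very many sections. We show that these almost always carry a relation of small rank as well. Let $\PP_g^+$ be the union of the $\PP^k_g$ with $k$ even. This is the locus where $\mu_L$ fails to be injective at some point of the theta divisor $\Xi\subseteq P^+$. Call $g$ \emph{exceptional} if
$$g=\tbinom k2-1\ \text{ with $k\geq5$ odd,}\qquad\text{or}\qquad g=\tbinom k2-2\ \text{ with $k\geq7$ odd.}$$
The exceptional genera are $9,19,20,34,35,53,54,\dots$

\begin{thm}\label{thmB}
\begin{enumerate}
\item The locus $\PP^+_g$ has pure codimension one for every $g\geq4$.
\item If $g$ is not exceptional, then $\PP_g$ has pure codimension one.
\item If $g$ is exceptional, with $k$ as above, then $\PP_g$ is the union of a divisor and the locus $\PP^k_g$. Its components have codimension at most two if $g=\binom k2-1$, and at most three if $g=\binom k2-2$.
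\end{enumerate}
\end{thm}

\subsection{A component of codimension two in genus nine}
In the first exceptional genus the answer to the Question is negative.

\begin{thm}\label{thmC}
The locus $\PP_9$ has an irreducible component of codimension exactly two in $\RR_9$. It consists of covers with $V^4(C,\eta)\neq\emptyset$.
\end{thm}

The proof uses curves on Nikulin surfaces of standard type, see \cite{vGS}, \cite{FV}. D'Evangelista and Lelli-Chiesa \cite{DL} showed that such covers violate Welters' theorem, because of line bundles restricted from the K3 double cover. What we need is a converse: in genus nine, no other line bundle has a relation of rank at most four. We prove this by adapting the method of Lazarsfeld \cite{Laz} and Pareschi \cite{Par} to the system of $\iota$-invariant curves.

Theorems \ref{thmB} and \ref{thmC} answer the Question for $4\leq g\leq18$ and for a set of genera of density one. We do not decide whether $\PP_g$ is a divisor in the exceptional genera $g\geq19$.

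\section{Jets of orthogonal degeneracy loci}\label{jets}

In this section we prove Theorem \ref{thmA}. We need the following positivity theorem, \cite{FL}, \cite[Thm.\ 12.1]{Ful}.

\begin{thm}[Fulton--Lazarsfeld]\label{FLthm}
Let $E$ be an ample vector bundle of rank $r$ on a projective variety, and let $Z\subseteq E$ be an irreducible cone of dimension $r$. Then the intersection class of $Z$ with the zero section has positive degree.
\end{thm}

\begin{prop}\label{pit}
Let $p:\mathcal{A}\to B$ be a smooth projective morphism of relative dimension $n$, with $B$ a smooth variety. Let $J\to\mathcal{A}$ be smooth and let $\Sigma\subseteq J$ be closed of pure codimension $n+e$, with $e\geq1$. Assume that the pair $(J,\Sigma)$ is a product locally over $\mathcal{A}$. Let $j:\mathcal{A}\to J$ be a section whose normal bundle $N_j$ is ample on the fibres of $p$. Then every component of $p(j^{-1}\Sigma)$ has codimension at most $e$ in $B$.
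\end{prop}
\begin{proof}
Set $Z=j^{-1}\Sigma$. Suppose $b$ is a general point of a component of $p(Z)$ of codimension greater than $e$. Choose a smooth, locally closed $T\subseteq B$ of dimension $e+1$ with $T\cap p(Z)=\{b\}$. After shrinking $T$, choose a smooth principal divisor $i:T'\hookrightarrow T$ through $b$. Subscripts will denote base change. Both $Z_T$ and $Z_{T'}$ are supported on the nonempty projective scheme $Z_b$.

Consider the refined class $\alpha:=j^![\Sigma_T]\in A_1(Z_b)$. We have $i^![\Sigma_T]=[\Sigma_{T'}]$, and Gysin maps commute, \cite[Thm.\ 6.4]{Ful}. Hence $j^![\Sigma_{T'}]=i^!\alpha$. As $\alpha$ is supported over $T'$, whose normal bundle in $T$ is trivial, $i^!\alpha=0$.

By definition, however, $j^![\Sigma_{T'}]$ is the intersection of the zero section of $N_j$ with the normal cone of $Z_{T'}$ in $\Sigma_{T'}$. This cone is nonempty and has pure dimension $\dim\Sigma_{T'}=\operatorname{rk}N_j$. Its reduced components lie in the ample bundle $N_j|_{\mathcal{A}_b}$. So $j^![\Sigma_{T'}]$ has positive degree by Theorem \ref{FLthm}, a contradiction.
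\end{proof}

Next we describe the local model. Let $\mathbb{V}$ be a nondegenerate quadratic space of dimension $2m$, with $m\geq k$. Let $Y$ be the variety of maximal isotropic subspaces, and fix $W_2\in Y$. For $W\in Y$ write $K_W:=W\cap W_2$. We have $T_WY=\bigwedge^2W^*$. The stratum $Y_k:=\{\dim K_W=k\}$ is smooth and irreducible of codimension $\binom k2$, with conormal spaces $\bigwedge^2K_W$.

Let $J_0$ be the total space of $T_Y^{\oplus n}$. Let $\Sigma_0\subseteq J_0$ be the set of tuples $(W,u_1,\dots,u_n)$ such that $\dim K_W\geq k$, $\dim K_W\equiv k\bmod2$, and some nonzero $\tau\in\bigwedge^2K_W$ of rank at most $k$ is annihilated by all the $u_i$.

\begin{lem}\label{model}
The set $\Sigma_0$ is closed and irreducible, of codimension $\max\{n+1,\binom k2\}$ in $J_0$.
\end{lem}
\begin{proof}
Let $\Lambda\subseteq\proj(T_Y^*)$ be the closed set of pairs $(W,[\tau])$ with $\dim K_W\geq k$, $\dim K_W\equiv k\bmod 2$ and $\tau\in\bigwedge^2K_W$ of rank at most $k$. Given such a pair, choose $K'\subseteq K_W$ of dimension $k$ with $\tau\in\bigwedge^2K'$. The maximal isotropic subspaces which contain $K'$ and lie in the same family as $W$ form an irreducible variety. Since $\dim K_W/K'$ is even, its general member meets $W_2$ exactly in $K'$. Thus $\Lambda$ is the closure of the projectivized conormal bundle of $Y_k$. It is irreducible of dimension $\dim Y-1$.

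The tuples $(W,[\tau],u_1,\dots,u_n)$ with $u_i(\tau)=0$ for all $i$ form a vector bundle $I$ over $\Lambda$, and $\dim I=\dim J_0-(n+1)$. The map $I\to J_0$ is proper with image $\Sigma_0$. If $\binom k2\leq n+1$ and $W\in Y_k$, then $n$ general linear forms on $\bigwedge^2K_W$ vanishing on $\tau$ cut out exactly $\mathbb{C}\tau$. So $I\to\Sigma_0$ is generically injective in this case. If $\binom k2\geq n+1$, then $\Sigma_0$ is the full preimage of $\overline{Y_k}$.
\end{proof}

We now recall Mumford's construction \cite{Mum1} in families, compare \cite{DP}. Let $B$ be an \'etale chart of the moduli stack of Prym curves. After refining $B$, we may assume that the universal curve $C$ carries a divisor $\Gamma$ made of $N\geq\max\{g,k\}$ disjoint sections, and that $\Ct$ has a section $q$. Let $p:\mathcal{A}\to B$ be the family of the varieties $P$, of relative dimension $n=g-1$. Let $\mathcal{L}$ be the Poincar\'e bundle which is trivial along $q$.

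For $L\in P$ the norm is a nondegenerate quadratic form $\pi_*L\to\omega_C$. Summing its residues over $\Gamma$ gives a nondegenerate quadratic form on the $4N$-dimensional space
$$\mathbb{V}:=H^0\big(L(\pi^*\Gamma)/L(-\pi^*\Gamma)\big).$$
The subspaces $W_1:=H^0(L(\pi^*\Gamma))$ and $W_2:=H^0(L/L(-\pi^*\Gamma))$ are maximal isotropic, and
$$W_1\cap W_2=H^0(L),\qquad\mathbb{V}/(W_1+W_2)=H^1(L).$$
Using $\mathcal{L}$, we regard $\mathbb{V}$, $W_1$ and $W_2$ as vector bundles on $\mathcal{A}$. The form then takes values in a line bundle $\mathcal{N}$. On each fibre of $p$ we have $\mathcal{N}\simeq\mathcal{L}_q\otimes\mathcal{L}_{\iota q}$, which is numerically trivial.

Let $\mathcal{Y}\to\mathcal{A}$ be the bundle of maximal isotropic subspaces of $\mathbb{V}$. Let $J\to\mathcal{A}$ be the bundle of first jets of sections of $\mathcal{Y}$ along the fibres of $p$. It is an affine bundle over $\mathcal{Y}$, modelled on $\Omega_{\mathcal{A}/B}\otimes T_{\mathcal{Y}/\mathcal{A}}$. Local trivializations of $T_{\mathcal{A}/B}$, of $\mathcal{N}$ and of the quadratic pair $(\mathbb{V},W_2)$ identify $J$ locally with $\mathcal{A}\times J_0$. The stabilizer of $W_2$ preserves the strata of $Y$, so the map $T_{\mathcal{A}/B}\to\bigwedge^2K_W^*\otimes\mathcal{N}$ induced by a jet does not depend on the trivializations. Hence the sets $\mathcal{A}\times\Sigma_0$ glue to a closed set $\Sigma\subseteq J$. Let $j:\mathcal{A}\to J$ be the jet of the section $W_1$.

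\begin{lem}\label{ample}
The normal bundle $N_j$ is ample on the fibres of $p$, and $p(j^{-1}\Sigma)$ is the preimage of $\PP^k_g$ in $B$.
\end{lem}
\begin{proof}
Set $\mathcal{T}:=\bigwedge^2W_1^*\otimes\mathcal{N}$. The factorization $J\to\mathcal{Y}\to\mathcal{A}$ gives an exact sequence
$$0\to\Omega_{\mathcal{A}/B}\otimes\mathcal{T}\to N_j\to\mathcal{T}\to0 .$$
On a fibre $P$, the bundle $W_1$ is the restriction of the Picard bundle of $\Ct$ in degree $2g-2+2N\geq2g(\Ct)-1$. Its dual is ample, \cite[Ch.\ VII, \S2]{ACGH}. So $\mathcal{T}|_P$ is ample. As $\Omega_P$ is trivial, $N_j|_P$ is an extension of ample bundles and is ample.

Let $\xi\in T_LP=H^1(\Oh_{\Ct})^-$. The derivative of $W_1$ along $\xi$ induces a map $W_1\cap W_2\to\mathbb{V}/(W_1+W_2)$. Up to sign this is the cup product $\xi:H^0(L)\to H^1(L)$, \cite[Ch.\ IV, \S4]{ACGH}. The pairing of these two spaces given by the quadratic form is the residue pairing, that is, Serre duality. So, up to a nonzero constant, the element of $\bigwedge^2H^0(L)^*$ attached to $\xi$ is
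$$s\wedge t\mapsto\langle\xi,s\cdot\iota^*t\rangle=\tfrac12\langle\xi,\mu_L(s\wedge t)\rangle .$$
Therefore $\tau$ is annihilated by all of $T_LP$ if and only if $\mu_L(\tau)=0$. This proves the second claim.
\end{proof}

We will repeatedly use the following fact from \cite{Mum1}:
\begin{equation}\label{parity}
\text{for $L\in P$ and $x\in\Ct$, the numbers $h^0(L)$ and $h^0(L(\iota x-x))$ have opposite parity.}
\end{equation}
If all sections in $V\subseteq H^0(L)$ vanish at $x$, then $V$ is also a subspace of $H^0(L(\iota x-x))$, and the two Prym--Petri maps agree on $\bigwedge^2V$.

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{ample} and the properness of $p$, the set $\PP_g^k$ is closed. By Lemma \ref{model} and Proposition \ref{pit}, its components have codimension at most $\max\{1,\binom k2-g+1\}$. The space $\RR_g$ is irreducible, and $\PP^k_g\neq\RR_g$ by Welters' theorem.

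It remains to show that $\PP^k_g\neq\emptyset$ when $\binom k2\leq g$. Set $a:=\max\{1,k-2\}$, so that $2a\leq g-2$. Let $C$ be hyperelliptic, with $M$ the $g^1_2$. Choose an effective divisor $\Delta\neq0$ on $\Ct$ with $\pi_*\Delta\in|\omega_C\otimes M^{-2a}|$, and set $L:=\pi^*M^a(\Delta)\in P$. By (\ref{parity}), after replacing one point of $\Delta$ by its conjugate if necessary, $h^0(L)\equiv k\bmod2$. Since $h^0(L)\geq a+1\geq k-1$, we get $h^0(L)\geq k$. Two independent sections coming from $M^a$ give a relation of rank two.
\end{proof}

\section{Relations of small rank}\label{small}

In this section we prove Theorem \ref{thmB}. For $V\subseteq H^0(L)$, the \emph{moving part} of $V$ is the image $A\subseteq L$ of $V\otimes\Oh_{\Ct}$. For $x\in\Ct$ we write $v_x\in V^*$ for the evaluation $V\to A_x$, a nonzero vector defined up to a scalar. Thus $x\mapsto[v_x]$ is the morphism $\phi_V$ defined by $V$. View $\tau\in\bigwedge^2V$ as a skew form on $V^*$. Then $\mu_L(\tau)=0$ if and only if $\tau(v_x,v_{\iota x})=0$ for all $x$.

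\begin{lem}\label{drop}
Let $k\geq4$ and $e:=\binom k2-g+1$. Suppose that some $L\in P$ has $h^0(L)\geq k$. If $k$ is even and $e\geq2$, or if $k$ is odd and $e\geq4$, then $[C,\eta]\in\PP^{k-2}_g$.
\end{lem}
\begin{proof}
If $x$ is not a base point of $L$, then $h^0(L(\iota x-x))=h^0(L)-1$ by (\ref{parity}). So we may assume $h^0(L)=k$. Then $\proj(\ker\mu_L)$ is a linear subspace of $\proj(\bigwedge^2H^0(L))$ of dimension at least $e-1$. For $k$ even, the tensors of rank at most $k-2$ form the Pfaffian hypersurface. For $k$ odd, the tensors of rank at most $k-3$ form a subvariety of codimension three. In both cases $\proj(\ker\mu_L)$ meets this locus.
\end{proof}

\begin{lem}\label{eight}
If $g=8$ and some $L\in P$ has $h^0(L)\geq5$, then $[C,\eta]\in\PP^3_8\cup\PP^4_8$.
\end{lem}
\begin{proof}
As above, we may assume that $V:=H^0(L)$ has dimension five. Let $A$ be its moving part. Choose a three-dimensional subspace $K\subseteq\ker\mu_L$. If $v_x$ and $v_{\iota x}$ are always proportional, then $\mu_L=0$ and $[C,\eta]\in\PP^3_8$.

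Otherwise the kernel $U$ of $V\otimes\Oh_{\Ct}\to A\oplus\iota^*A$ is a subbundle of rank three and degree at least $-2\deg A$. The contraction $\tau\mapsto\tau(v_x,-)$ defines a map $K\otimes A^{-1}\to U$. Its determinant is a section of a line bundle of degree at least $\deg A>0$, so it vanishes at some point $x$. Hence some nonzero $\tau\in K$ has support in the four-dimensional space $\ker v_x$. This gives a relation of rank at most four for $L(\iota x-x)$, which lies in $V^3(C,\eta)$ by (\ref{parity}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Observe that if $\mu_L$ is not injective, then $[C,\eta]\in\PP_g^{h^0(L)}$.

For the first claim, let $k\geq4$ be the smallest even integer with $\binom k2>g$. By Lemma \ref{drop}, $\PP_g^l\subseteq\PP^{k-2}_g$ for all $l\geq k$. So $\PP^+_g=\PP^2_g\cup\PP^4_g\cup\dots\cup\PP^{k-2}_g$, which is a divisor by Theorem \ref{thmA}.

Now let $k\geq4$ be the smallest integer with $\binom k2>g$, and set $e:=\binom k2-g+1\geq2$. By Theorem \ref{thmA}, $\mathcal{D}:=\PP^2_g\cup\dots\cup\PP_g^{k-1}$ is a divisor. We can lower $h^0(L)$ one step at a time, as in the proof of Lemma \ref{drop}, so
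\begin{equation}\label{decomp}
\PP_g=\mathcal{D}\cup\PP^k_g .
\end{equation}
By Lemmas \ref{drop} and \ref{eight}, $\PP^k_g\subseteq\mathcal{D}$ unless $k$ is odd, $e\in\{2,3\}$ and $(k,e)\neq(5,3)$. These cases are exactly the exceptional genera. There the components of $\PP^k_g$ have codimension at most $e$, by Theorem \ref{thmA}.
\end{proof}

\section{Petri relations for curves on a K3 surface}\label{LM}

This section puts the argument of \cite{Laz} and \cite{Par} in the form that we need. Let $\Gamma$ be a smooth irreducible curve of genus at least two on a K3 surface $Y$. Write $N\simeq\omega_\Gamma$ for its normal bundle and $\kappa:H^0(N)\to H^1(T_\Gamma)$ for the Kodaira--Spencer map.

Let $A$ be a base point free line bundle on $\Gamma$, and set $B:=\omega_\Gamma\otimes A^{-1}$. A \emph{Petri relation} is a nonzero tensor $\rho=\sum s_i\otimes t_i\in H^0(A)\otimes H^0(B)$ with $\sum s_it_i=0$. Its Gaussian is
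$$\gamma(\rho):=\sum s_i\,dt_i\in H^0(\omega_\Gamma^2)=H^1(T_\Gamma)^*.$$

Call a nonzero torsion-free sheaf $G$ on $Y$ \emph{mobile} if it is globally generated outside a finite set and $\Hom(G,\Oh_Y)=0$. Nonzero torsion-free quotients of mobile sheaves are mobile. If $G$ is mobile, then $c_1(G)$ is effective without fixed components. It is also nonzero, since otherwise $G^{**}$ would be trivial.

\begin{lem}\label{lift}
Let $\rho$ be a Petri relation.
\begin{enumerate}
\item Suppose $\rho\in V\otimes H^0(B)$, where $V\subseteq H^0(A)$ generates $A$. If $\phi_V$ extends to the first order deformation of $\Gamma$ given by $\xi\in H^1(T_\Gamma)$, then $\langle\xi,\gamma(\rho)\rangle=0$.
\item Suppose $\gamma(\rho)$ annihilates the image of $\kappa$. Then there are mobile sheaves $G$ and $Q$ with $\Gamma-c_1(G)-c_1(Q)$ effective or zero, together with a factorization
$$\rho:H^0(A)^*\otimes\Oh_Y\to G\to B$$
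such that the composite $A^{-1}\to H^0(A)^*\otimes\Oh_\Gamma\to G|_\Gamma$ is zero.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M_V$ be the kernel of $V\otimes\Oh_\Gamma\to A$. Up to sign, the differential $d\phi_V:T_\Gamma\to M_V^*\otimes A$ sends a vector field $\partial$ to the map $\sum f_i\otimes s_i\mapsto\sum\partial(f_i)s_i$. We have $\rho\in H^0(M_V\otimes B)=H^1(M_V^*\otimes A)^*$, and the transpose of $H^1(d\phi_V)$ takes $\rho$ to $\pm\gamma(\rho)$. The obstruction to extending $\phi_V$ is $H^1(d\phi_V)(\xi)$. This proves the first claim.

For the second, take $V=H^0(A)$. Let $F$ be the kernel of $V\otimes\Oh_Y\to A$. It is locally free with $H^0(F)=H^1(F)=0$. Its dual $E$ sits in an exact sequence
\begin{equation}\label{LMseq}
0\to V^*\otimes\Oh_Y\to E\to B\to0 .
\end{equation}
As $H^0(B)\neq0$ and $H^1(\Oh_Y)=0$, the bundle $E$ is mobile. The kernel of $V^*\otimes\Oh_\Gamma\to E|_\Gamma$ is $A^{-1}$. Differentiating sections of $F\subseteq V\otimes\Oh_Y$ along vector fields and evaluating in $A$ defines the middle arrow of a commutative diagram
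$$\begin{array}{ccccccccc}
0&\to&T_\Gamma&\to&T_Y|_\Gamma&\to&N&\to&0\\
&&\downarrow&&\downarrow&&\|&&\\
0&\to&M_V^*\otimes A&\to&E\otimes A&\to&N&\to&0,
\end{array}$$
whose left arrow is $\pm d\phi_V$. So $\rho$ annihilates the image of the coboundary map $H^0(N)\to H^1(M_V^*\otimes A)$. By Serre duality, $\rho$ lifts to $H^0(F\otimes B)=\Hom(E,B)$. Since $H^1(F)=0$, sequence (\ref{LMseq}) shows that it lifts further to an endomorphism $f$ of $E$. Explicitly, $\rho$ is the composite
$$V^*\otimes\Oh_Y\to E\xrightarrow{f}E\to B .$$
Adding a scalar to $f$ does not change this composite. We may therefore assume $\det f=0$, and we still have $f\neq0$. Take $G:=f(E)$, and let $Q$ be $E/G$ modulo torsion.
\end{proof}

\section{Nikulin surfaces of genus nine}\label{nik}

In this section we prove Theorem \ref{thmC}. The main step is Proposition \ref{classify}.

Write $|w|^2$ for the positive definite form on $E_8$, so that $(w)^2=-2|w|^2$ in $E_8(-2)$. Fix $w_0\in E_8$ with $|w_0|^2=4$, and note that $w_0\notin2E_8$. Let $\Lambda$ be the lattice obtained from $\Z H\oplus E_8(-2)$, with $(H)^2=32$, by adjoining $\frac12(H+w_0)$. It is even of signature $(1,8)$, and is one of the lattices of \cite[\S2]{vGS}. Its elements are the classes $\frac12(aH+w)$ with $a\in\Z$ and $w\equiv aw_0\bmod2E_8$. In particular $H^\perp=E_8(-2)$.

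There is a K3 surface $X$ with $\Pic(X)\simeq\Lambda$, \cite[Cor.\ 2.9]{Mor}. After reflections and a change of sign we may take $H$ to be nef. It is then ample, since $H^\perp$ has no roots. The lattice $E_8(-2)$ is $2$-elementary, so $-1$ on $E_8(-2)$ and $+1$ on its complement define a Hodge isometry of $H^2(X,\Z)$. By the Torelli theorem it is induced by a symplectic involution $\iota$ of $X$. Such an involution has eight fixed points, and the minimal resolution $S$ of $X/\iota$ is a K3 surface, \cite[Ch.\ 15]{Huy}.

Degrees and slopes on $X$ are taken with respect to $H$. All degrees are divisible by $16$, and the $\iota$-invariant classes are the integer multiples of $H$. The classes of degree $16$ are
$$D=\tfrac12(H+w),\qquad w\in w_0+2E_8 .$$
They satisfy $D+\iota^*D=H$ and $D\neq\iota^*D$. Here $|w|^2$ is a positive multiple of four, so $(D)^2=8-\frac12|w|^2\leq6$. Every effective divisor of degree $16$ is integral. Hence $h^0(D)\geq4$ only if $(D)^2\in\{4,6\}$. In these two cases $|D|$ is base point free and $h^0(D)=2+\frac12(D)^2$, \cite{SD}.

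\begin{lem}\label{veryample}
Let $D$ have degree $16$ and $(D)^2=6$. Then $(D\cdot R)\geq4$ for every curve $R\subseteq X$. The system $|D|$ embeds $X$ in $\proj^4$ as the complete intersection of a quadric and a cubic.
\end{lem}
\begin{proof}
We have $|w|=2$. Let $R=\frac12(aH+u)$ be integral, so $a\geq1$. The inequality $(R)^2\geq-2$ reads $|u|^2\leq16a^2+4$. By Cauchy--Schwarz,
$$(D\cdot R)\geq8a-|u|\geq8a-\sqrt{16a^2+4}>3 .$$
As $D$ is primitive, it is very ample by \cite[Thms.\ 5.2, 6.1]{SD}. A smooth sextic K3 surface in $\proj^4$ is a complete intersection of type $(2,3)$.
\end{proof}

We linearize $\Oh_X(H)=\Oh_X(D)\otimes\iota^*\Oh_X(D)$ by exchanging the factors. Then $\iota$ acts trivially on the fibres over the fixed points, so the linearization is independent of $D$. The sections $s\cdot\iota^*s$ show that the invariant system $|H|^+$ is base point free. It descends to a complete system $|H_S|$ on $S$, with $H_S$ nef and $(H_S)^2=16$. Thus $\dim|H|^+=9$.

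From now on $\Ct\in|H|^+$ is general. It is smooth and avoids the fixed points, so it is an \'etale double cover of a genus nine curve $C\in|H_S|$. Let $[C,\eta]\in\RR_9$ be the corresponding point. For $D$ of degree $16$ we have $\Nm(D|_{\Ct})=H_S|_C=\omega_C$, so $D|_{\Ct}\in P$. Set
$$K_D:=\ker\Big(\textstyle\bigwedge^2H^0(X,D)\to H^0(X,H)^-\Big),\qquad s\wedge t\mapsto s\cdot\iota^*t-t\cdot\iota^*s .$$
If $(D)^2>0$, then $H^0(X,D)\simeq H^0(\Ct,D)$, since $\iota^*D$ is big and nef. The space $H^0(X,H)^-$ restricts injectively to $\Ct$, because the equation of $\Ct$ is invariant. So in this case $K_D$ is the kernel of the Prym--Petri map of $D|_{\Ct}$.

We will twice use generic smoothness, as follows. The data under consideration, a curve together with a linear series of some kind, are parametrized by finitely many smooth varieties over which the associated maps to projective space form families. Each of these varieties is smooth over $|H|^+$ at all points above the general member. Hence each such map extends along every first order deformation of the general member inside $|H|^+=|H_S|$.

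\begin{lem}\label{ranktwo}
No $L\in P$ has a relation of rank two.
\end{lem}
\begin{proof}
If $\mu_L(s\wedge t)=0$, then $s/t$ is $\iota$-invariant. So $L=\pi^*A(\Delta)$, where $\Delta$ is effective and $A$ is generated by two independent sections $s_0,t_0$ on $C$. Taking norms gives a nonzero $b\in H^0(\omega_C\otimes A^{-2})$. Then $s_0\otimes bt_0-t_0\otimes bs_0$ is a Petri relation on $C\subseteq S$. By generic smoothness and Lemma \ref{lift}, there are mobile sheaves $G,Q$ on $S$ with
$$(H_S\cdot c_1(G))+(H_S\cdot c_1(Q))\leq16 .$$
Both terms are positive by the Hodge index theorem. They are also divisible by $16$, because each divisor on $S$ gives an invariant divisor on $X$, whose class lies in $\Z H$. This is a contradiction.
\end{proof}

\begin{lem}\label{quartic}
If $D$ has degree $16$ and $(D)^2=4$, then $K_D$ has no element of rank four.
\end{lem}
\begin{proof}
Let $G$ be the cokernel of $\Oh_X(-D)\to H^0(D)^*\otimes\Oh_X$. It is a mobile bundle of rank three with $c_1(G)=D$ and $\operatorname{ch}_2(G)=-2$. An element of $K_D$ of rank four gives a surjection $H^0(D)^*\otimes\Oh_X\to\Oh_X(\iota^*D)$ which factors through $G$. Let $R$ be the kernel of $G\to\Oh_X(\iota^*D)$. It has rank two, $\operatorname{ch}_2(R)=-4$ and $c_1(R)=w$, where $|w|^2=8$. Its Mukai vector $(2,w,-2)$ has square $-8<-2$, so $R$ is not slope stable.

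Proper torsion-free quotients of $G$ are mobile and so have degree at least $16$. Hence rank one subsheaves of $G$ have degree at most zero. As $\deg R=0$, there is an exact sequence
$$0\to\Oh_X(w_1)\to R\to I_Z(w_2)\to0$$
with $w_1,w_2\in E_8(-2)$ and $Z$ finite. Comparing Chern characters gives $w_1+w_2=w$ and $|w_1|^2+|w_2|^2\leq4$. Then
$$|w_1-w_2|^2=2(|w_1|^2+|w_2|^2)-8\leq0,$$
so $w=2w_1$. This contradicts $w\in w_0+2E_8$.
\end{proof}

\begin{lem}\label{sextic}
Let $D$ have degree $16$ and $(D)^2=6$. Then $\dim K_D=2$. The support of each nonzero $\tau\in K_D$ has dimension four and has no base point on $\Ct$.
\end{lem}
\begin{proof}
We have $\dim K_D\geq10-8=2$. By Lemma \ref{ranktwo}, each nonzero $\tau\in K_D$ has rank four. Its kernel is then a point $c(\tau)$ of the $\proj^4$ containing $X$, and this is the only possible base point of its support. The map $c:\proj(K_D)\to\proj^4$ is a morphism, given by the $4\times4$ Pfaffians.

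Suppose $K_D$ contains a three-dimensional subspace $K$. Away from the fixed points, $H^0(D)\otimes\Oh_X\to\Oh_X(D)\oplus\Oh_X(\iota^*D)$ is surjective by Lemma \ref{veryample}. Its kernel $U$ has rank three and determinant $-H$. As in Lemma \ref{eight}, contraction gives a map $K\otimes\Oh_X(-D)\to U$, whose determinant is a section of $3D-H=\frac12(H+3w)$. This class has degree $16$ and square $-10$, so it is not effective. Thus the determinant vanishes identically, and $X\subseteq c(\proj(K))$. This is impossible, as $X$ is not unirational.

So $\dim K_D=2$, and $c(\proj(K_D))$ is a point or a curve of degree at most two. It meets $X$ in a finite set by Lemma \ref{veryample}. The general $\Ct$ avoids this set, for each of the finitely many classes $D$.
\end{proof}

\begin{lem}\label{sheaves}
Let $G$ be a mobile sheaf on $X$ of degree $16$ and rank $r$. Let $U$ be the kernel of $H^0(G)\otimes\Oh_X\to G$, of rank $u=h^0(G)-r$. Then $1\leq ru\leq4$. If $r=u=2$, there are only finitely many possibilities for the inclusion $U\subseteq H^0(G)\otimes\Oh_X$, up to isomorphism.
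\end{lem}
\begin{proof}
Set $D:=c_1(G)$. As $D\neq0$, we have $u\geq1$. The sheaf $U$ is locally free, and $U^*$ is mobile of degree $16$. Every mobile sheaf of degree $16$ is slope stable, since its torsion-free quotients have degree at least $16$. So the Mukai vector of $U$ satisfies $v(U)^2\geq-2$.

Let $G'\subseteq G$ be the image of the evaluation map, with $v(G')=(r,D,s)$. We have $H^2(G')=0$, so $r+s=\chi(G')\leq r+u$. Thus $v(U)=(u,-D,r+u-s)$ has last entry at least $r$, and
$$-2\leq v(U)^2\leq(D)^2-2ru\leq6-2ru .$$
This gives $ru\leq4$. If $r=u=2$, then $(D)^2=6$ and $v(U)=(2,-D,2)$ has square $-2$. There are finitely many such $D$, and a stable bundle whose Mukai vector has square $-2$ is determined by that vector, \cite[Cor.\ 3.5]{Muk}. The map $H^0(G)^*\to H^0(U^*)$ is injective, and $h^0(U^*)\leq4$ by the first claim applied to $U^*$. So it is an isomorphism, and the inclusion is determined by $U$.
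\end{proof}

\begin{prop}\label{classify}
If $L\in P$ has a relation of rank four, then $L\simeq D|_{\Ct}$ for a class $D$ of degree $16$ with $(D)^2=6$. In particular $h^0(L)=5$.
\end{prop}
\begin{proof}
Let $\tau=\sum s_i\wedge t_i$ be the relation, $V$ its support and $A\subseteq L$ the moving part of $V$. Set $B:=\omega_{\Ct}\otimes A^{-1}\supseteq\iota^*L$. Then
$$\rho_\tau:=\sum(s_i\otimes\iota^*t_i-t_i\otimes\iota^*s_i)\in V\otimes H^0(B)$$
is a Petri relation. It induces an isomorphism from $V^*$ onto $\iota^*V\subseteq H^0(B)$.

We first check that $\gamma(\rho_\tau)$ annihilates the image of $\kappa$. Trivialize $L$ by a rational section $\ell$. Then $\omega_0:=\ell\cdot\iota^*\ell$ is an invariant form, and
$$\gamma(\rho_\tau)-\iota^*\gamma(\rho_\tau)=d\Big(\sum(s_i\,\iota^*t_i-t_i\,\iota^*s_i)\Big)\,\omega_0=0 .$$
So $\gamma(\rho_\tau)$ is invariant, and it annihilates $\kappa(H^0(N)^-)$. The space $H^0(N)^+$ is the tangent space to $|H|^+$. By generic smoothness and the first part of Lemma \ref{lift}, $\gamma(\rho_\tau)$ annihilates $\kappa(H^0(N)^+)$ as well.

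Let $G$ and $Q$ be as in the second part of Lemma \ref{lift}. Their degrees are positive and add up to at most $32$, so $D:=c_1(G)$ has degree $16$. Let $U,r,u$ be as in Lemma \ref{sheaves}. The image of $H^0(G)\to H^0(B)$ contains $\iota^*V$, so $r+u\geq4$. For general $x\in\Ct$, the fibre $U_x$ is the kernel of $H^0(G)\to G_x$, and it contains the image of the line $A^{-1}_x\subseteq H^0(A)^*$.

We claim that $\phi_V$ is given by the restrictions of four sections of some line bundle $D'$ of degree $16$ on $X$. By Lemma \ref{sheaves} there are three cases.

\emph{Case $r=1$.} Here $G\subseteq\Oh_X(D)$, and $\iota^*V$ lifts to a subspace of $H^0(X,D)$. The claim holds with $D'=\iota^*D$.

\emph{Case $u=1$.} Here $U=\Oh_X(-D)$, and $x\mapsto U_x$ is a rational map from $X$ to $\proj(H^0(G))$ given by sections of $D$. For general $x\in\Ct$, the image of $A^{-1}_x$ in $\iota^*V\simeq V^*$ is the line spanned by $v_x$. This is nonzero, so $A_x^{-1}$ maps onto $U_x$. Hence $\phi_V$ is the composite of $x\mapsto U_x$ with a linear projection, and we take $D'=D$.

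\emph{Case $r=u=2$.} Here $H^0(G)\simeq\iota^*V\simeq V^*$, so $U\subseteq V^*\otimes\Oh_X$. For general $x\in\Ct$ we have $v_x\in U_x$. The map $V^*\to G_x\to B_x$ is a nonzero multiple of $\tau(-,v_{\iota x})$, so $\tau(U_x,v_{\iota x})=0$. Exchanging $x$ and $\iota x$, we see that $v_x$ lies in the kernel of the map
$$\beta:U\to\iota^*U^*$$
induced by $\tau$. Thus $\det\beta\in H^0(X,H)$ vanishes on $\Ct$.

Suppose $\det\beta\neq0$. Then $\Ct$ is its zero divisor. By Lemma \ref{sheaves}, the divisors obtained in this way form finitely many families, each parametrized by an open subset of $\proj(\bigwedge^2V)=\proj^5$. Since $\dim|H|^+=9$, the general $\Ct$ is not among them.

Suppose $\beta=0$. Then, outside a finite set, $\iota^*U$ is the orthogonal of $U$ for the symplectic form $\tau$. Taking determinants gives $\iota^*D=D$, which is impossible.

So $\beta$ has generic rank one. Its kernel is a line bundle $\Oh_X(-D')\subseteq V^*\otimes\Oh_X$. The class $D'$ is effective, and it is nonzero because $H^0(U)=0$. As $\tau$ is skew, it induces a nonzero pairing between $U/\Oh_X(-D')$ and its pullback under $\iota$. This gives a nonzero section of $H-D'-\iota^*D'$. Hence $D'$ has degree $16$, and the section vanishes nowhere. So $\beta$ has rank one outside a finite set, and $v_x$ spans $\Oh_X(-D')_x$ for general $x\in\Ct$. This proves the claim.

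We may now identify $V$ with a subspace $V_0\subseteq H^0(X,D')$, and then $(D')^2\in\{4,6\}$. The condition $\tau(v_x,v_{\iota x})=0$ on $\Ct$ says that $\tau\in K_{D'}$. By Lemma \ref{quartic}, $(D')^2=6$. By Lemma \ref{sextic}, $V_0$ has no base point on $\Ct$, so $A\simeq D'|_{\Ct}$. As $\deg A=16=\deg L$, we conclude that $L=A$.
\end{proof}

To compute the codimension we need one more lemma.

\begin{lem}\label{gauss}
Let $D$ have degree $16$ and $(D)^2=6$. Then $\tau\mapsto\gamma(\rho_\tau)$ is an injection $K_D\to H^0(\omega_{\Ct}^2)^+=H^0(C,\omega_C^2)$.
\end{lem}
\begin{proof}
Let $\tau\in K_D$ be nonzero. By the Euler sequence, $\rho_\tau$ is a nonzero section of $\Omega_{\proj^4}|_X(H)$. Let $\theta\in H^0(\Omega_X(H))$ be its image. The pullback of $\theta$ to $\Ct$ is $\pm\gamma(\rho_\tau)$.

Suppose this pullback vanishes. Dividing $\theta$ by the equation of $\Ct$ gives a section of $\Omega_X(\log\Ct)$. By the residue sequence this sheaf has no nonzero sections, since $H^0(\Omega_X)=0$ and the class of $\Ct$ in $H^1(\Omega_X)$ is nonzero. So $\theta=0$. By Lemma \ref{veryample}, $\rho_\tau$ is then a section of
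$$N^*_{X/\proj^4}(H)=\Oh_X(H-2D)\oplus\Oh_X(H-3D).$$
The first summand is nontrivial of degree zero, and the second has negative degree. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{ranktwo} and Proposition \ref{classify}, the point $[C,\eta]$ lies outside the closed set $\PP^2_9\cup\PP^3_9\cup\PP^4_9$. It lies in $\PP^5_9$, since the restriction of $\frac12(H+w_0)$ has five sections. By (\ref{decomp}), the sets $\PP_9$ and $\PP^5_9$ coincide near $[C,\eta]$. By Theorem \ref{thmA}, their components through this point have codimension at most two.

For the opposite bound, take $p:\mathcal{A}\to B$ as in Section \ref{jets}. Let $Z\subseteq\mathcal{A}$ be the union of the loci $V^4$, with its reduced structure. It maps properly onto the preimage of $\PP_9^5$. Let $L$ be a point of $Z$ over $[C,\eta]$. Any five-dimensional subspace of $H^0(L)$ supports a relation, which has rank four by Lemma \ref{ranktwo}. So $L\simeq D|_{\Ct}$ with $(D)^2=6$, by Proposition \ref{classify}. In particular $L$ is base point free, and $h^0=5$ on a neighbourhood of $L$ in $Z$.

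It follows that all sections of $L$ extend along every Zariski tangent vector to $Z$ at $L$. By Lemma \ref{sextic}, $\mu_L$ is surjective, so no nonzero such vector is tangent to $P$. By Lemmas \ref{lift} and \ref{gauss}, the image of $T_LZ$ in $H^1(T_C)$ is annihilated by a two-dimensional space of quadratic differentials. Hence $\dim_LZ\leq24-2$ for every such $L$. So each component of $\PP_9$ through $[C,\eta]$ has codimension exactly two.
\end{proof}

\end{document}
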